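\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Strongly imbalanced two-dimensional Fermi gas at arbitrary coupling: Renormalization group calculation of the induced pairing temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the temperature at which the majority species of a strongly imbalanced two-dimensional Fermi gas pairs through the interaction induced by the minority. The expansion parameter is the ratio $\eta$ of the Fermi momenta. The interaction strength and the mass ratio are arbitrary, provided the minority forms a liquid of Fermi polarons. We find $T_c\propto E_F\,\eta^{2+\sigma m/M}e^{-1/(A\eta)}$ as $\eta\to0$. Here $m$ and $E_F$ are the mass and Fermi energy of the majority, $M$ and $E_P$ are the mass and energy of one polaron, $A=(M/m)(\partial E_P/\partial E_F)^2$, and $\sigma\approx0.0566$ is a universal number obtained in closed form. Both the exponential and the power law hold to all orders in the interaction. We also obtain the constant prefactor in terms of one further single-impurity amplitude, and give a criterion for the $p$-wave channel to be the leading instability.
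\end{abstract}

\maketitle

\section{Introduction}

In a two-component atomic Fermi gas, the interaction and the two populations can be set independently. A large imbalance removes pairing between the species. Atoms of the same species can still pair in an odd partial wave by polarizing the other species, which is the mechanism of Kohn and Luttinger \cite{KL}. In two dimensions (2D) this offers a route to a chiral $p$-wave superfluid with only $s$-wave collisions.

Controlled results on this mechanism rely on weak coupling. In the balanced 2D gas, attraction first appears at third order in the repulsion $U$ \cite{Chubukov,Efremov2D}. With imbalance it appears at second order \cite{KC,RK}, and the majority $p$-wave coupling is
\begin{equation}
\lambda_1=(\rho U)^2\eta(1-\eta).
\label{old}
\end{equation}
Here $\rho=m/2\pi$, $\eta=K_{F\downarrow}/K_{F\uparrow}$, and attraction is counted as positive. Two-pocket electron gases \cite{CK} and spin-orbit coupled gases \cite{Dalal} have been treated at the same order. In three dimensions, the imbalanced gas has been studied at second order \cite{BFS} and by partial resummation near unitarity \cite{PS}. The prefactor of $T_c$ for the balanced three-dimensional gas is known from a numerical fourth-order calculation \cite{Efremov3D}.

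Jiang, Yu, and Liu \cite{JYL} computed $T_c$ for the imbalanced 2D gas with a two-stage renormalization group (RG). They used the static second-order vertex up to a cutoff of order the majority Fermi energy $E_F$, and extrapolated the result to $\rho U\sim1$. Their large-$N$ argument controls the low-energy flow, but not the coupling from which it starts. The exponent of $T_c$ is therefore undetermined at intermediate coupling, and the prefactor is undetermined even at weak coupling.

In this paper we remove the restriction to weak coupling by expanding in $\eta$. Let $E_P$ and $M$ be the energy and effective mass of a single minority atom in the majority sea, and define
\begin{equation}
\gamma=\frac{\partial E_P}{\partial E_F},\qquad r=\frac Mm,\qquad A=r\gamma^2 .
\label{defs}
\end{equation}
The derivative is taken at fixed interatomic potential. We show that, as $\eta\to0$ at fixed coupling,
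\begin{equation}
T_c\propto E_F\,\eta^{\,2+\sigma/r}\exp\Big(-\frac1{A\eta}\Big),\qquad
\sigma=\frac2{\pi^2}\Big(\frac{19}9-2\mathsf G\Big)\approx0.0566,
\label{short}
\end{equation}
where $\mathsf G$ is Catalan's constant. Equation~\eqref{main} gives the full result, including the constant prefactor, in every odd channel.

The expansion works because, in 2D, scattering through angles of order $\eta$ gives a coupling of order $\eta$, while all other angles give only $\eta^2$. The small-angle amplitude is fixed by thermodynamics. This last idea goes back to Bardeen, Baym, and Pines \cite{BBP}, and has been used for the interaction between polarons \cite{MC,YP}. Our RG follows Refs.~\cite{Shankar,RK,JYL}, and we separate momentum scales as in the method of regions \cite{BS}. The derivation uses diagrammatic power counting to all orders, under the assumptions stated in Sec.~II. It is not a mathematical construction of the superfluid state.

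Section II builds the low-energy theory. Section III classifies its diagrams and evaluates the Cooper vertex through order $\eta^2$. Section IV solves the flow equation and checks the result against perturbation theory. Section V discusses consequences and limitations. Two appendices contain the integrals.

\section{Effective model: The first stage of RG}

We set $\hbar=k_B=1$ and start from
\begin{equation}
S=\sum_{j=\uparrow,\downarrow}\int_k\bar\psi_j\Big(-i\omega+\frac{k^2}{2m_j}-\mu_j\Big)\psi_j
+\int d\tau\,d^2x\,d^2x'\,U(|\mathbf x-\mathbf x'|)\,n_\uparrow(\mathbf x)\,n_\downarrow(\mathbf x').
\end{equation}
The potential has short range and may have either sign. We write $m=m_\uparrow$, $K=K_{F\uparrow}$, $v=K/m$, and $\kappa=K_{F\downarrow}=\eta K$, so that $n_\downarrow/n_\uparrow=\eta^2$. We take $\gamma\neq0$ and make two assumptions.

\begin{enumerate}
\item[(A1)] The ground state with one minority atom is a polaron at rest, with residue $Z>0$ and mass $0<M<\infty$. Other branches, such as a dimer and a hole, lie a finite energy above it.
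\item[(A2)] Dilute polarons form a homogeneous liquid. They do not bind to one another, scatter resonantly, or phase separate.
\end{enumerate}

These assumptions define the usual normal phase of the highly polarized gas. They hold at every order of perturbation theory in $U$, since recoil removes the orthogonality catastrophe in 2D \cite{Rosch}. At strong coupling they exclude the molecular and phase-separated regimes \cite{PL,Pilati}.

Choose $\kappa\ll\Lambda\ll K$. We integrate out minority modes with $p>\Lambda$ and majority modes with $|k-K|>\Lambda$, without expanding in $U$. The eliminated minority modes are empty, so loops made only of them vanish. This step therefore generates neither a majority self-energy nor an interaction among majority atoms alone. After absorbing $\sqrt Z$ into $\psi_\downarrow$, we have
\begin{equation}
S^\Lambda=\int_k\bar\psi_\uparrow(-i\omega+\xi_k)\psi_\uparrow
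+\int_p\bar\psi_\downarrow\Big(-i\omega+\frac{p^2}{2M}-E_\downarrow\Big)\psi_\downarrow
+f\int d\tau\,d^2x\;n_\uparrow n_\downarrow+\cdots,
\label{eff}
\end{equation}
where $\xi_k=(k^2-K^2)/2m$ and
\begin{equation}
E_\downarrow=\frac{\kappa^2}{2M}=\frac{\eta^2E_F}{r}.
\end{equation}
The vertices are normal ordered with respect to the majority sea and are smooth in the polaron momenta. The omitted terms are of three kinds.

\begin{enumerate}
\item[(a)] \emph{Derivative corrections.} For the vertex $(\mathbf k,\mathbf p)\to(\mathbf k',\mathbf p')$, rotation and reflection symmetry allow only $\xi_k$, $\xi_{k'}$, and $(\mathbf k+\mathbf k')\cdot(\mathbf p+\mathbf p')$ at first order in the small momenta. Frequencies count as second order.
\item[(b)] \emph{Vertices with two or more polarons.} These need at least two gradients, because $(\bar\psi_\downarrow\psi_\downarrow)^2=0$.
\item[(c)] \emph{Vertices with one polaron and two or more majority atoms.}
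\end{enumerate}

Power divergences of the remaining loops only convert the coefficients in Eq.~\eqref{eff} into their physical values. We therefore use the physical $M$ and $f$, and take finite parts of such loops.

A Ward identity fixes $f$. The self-energy of one impurity is a functional of the majority occupations $n_{\mathbf k}$. Differentiating it with respect to $n_{\mathbf k}$ opens each majority line in turn, which generates each diagram of the forward amplitude $\Gamma$ once. At the polaron pole this gives $\delta E_P/\delta n_{\mathbf k}=Z\Gamma=f$. The forward limit is unambiguous because the majority is ideal at $n_\downarrow=0$. For a polaron at rest, $f$ does not depend on the direction of $\mathbf k$. Hence $f=\partial E_P/\partial n_\uparrow$, or
\begin{equation}
\rho f=\gamma .
\label{ward}
\end{equation}

We need one more single-impurity quantity. Let $\mathcal T(\theta)$ be the connected zero-frequency amplitude for $(\mathbf k,-\mathbf k)\to(\mathbf k',-\mathbf k')$ on the majority Fermi circle, with one polaron at rest before and after the collision. Here $\theta$ is the angle between $\mathbf k$ and $\mathbf k'$. We do not antisymmetrize, since we project on odd harmonics. Define
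\begin{equation}
t(\theta)=-\rho\,n_\uparrow\mathcal T(\theta).
\end{equation}
Let $\Gamma_C(\theta)$ be the static Cooper-irreducible vertex at finite minority density. At fixed $\theta\ne0$ it equals $n_\downarrow\mathcal T(\theta)$ to leading order. The couplings we need are
\begin{equation}
\lambda_\ell=-\rho\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\Gamma_C(\theta)\cos\ell\theta,\qquad \ell=1,3,5,\dots
\end{equation}
Fixed angles thus contribute $\eta^2t(\theta)$ to the integrand. This expansion fails at $\theta\sim\eta$, which is the region treated next.

\section{The Cooper vertex: The second stage of RG}

Because $\lambda_\ell$ starts at order $\eta$, the prefactor of $T_c$ requires it through order $\eta^2$. We first find all small-angle diagrams of these orders. The estimates in the following classification hold up to logarithms.

\emph{Power counting.} Divide space-time into cells of size $\kappa^{-1}\times\kappa^{-1}\times E_\downarrow^{-1}$, and divide the majority Fermi circle into about $1/\eta$ patches of width $\kappa$. In a time $1/E_\downarrow$, a polaron crosses about one cell, whereas a majority atom crosses about $1/\eta$ cells. The elements of a diagram scale as follows.

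\begin{itemize}
\item A polaron propagator is of order $\kappa^2$. On the scale $v/E_\downarrow$, a polaron loop occupies a point.
\item A majority line stays near one patch. Its propagator is of order $\kappa/(x+iv\tau)$, where $x$ is measured along the patch normal. Averaged over a cell, it is of order $\eta\kappa^2$ inside a straight tube one cell wide and $1/\eta$ cells long.
\item Integrating a vertex $f$ over a cell gives a factor of order $\kappa^{-4}$.
\end{itemize}

The cell average fails when all vertices of a closed majority loop lie within a time $1/(v\kappa)$. That part of the loop is the static response of the ideal gas to a slowly varying potential. It is local, and belongs to the terms (b).

A diagram with $V$ vertices $f$ has $V$ polaron propagators, $V-2$ internal majority propagators, and $V-1$ integrated vertices. Each arrangement of cells and patches therefore contributes $\eta^{V-2}$. The integral over $\theta\sim\eta$ gives another factor $\eta$, and forces the two open majority lines into the same tube. If the arrangement of points and tubes has $\mathcal D$ free parameters, apart from translations, the diagram contributes $\eta^{V-1-\mathcal D}$ to $\lambda_\ell$. This geometric picture is analogous to that of Coleman and Norton \cite{CN}.

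To bound $\mathcal D$, form a graph with one node for each of the $N$ closed fermion loops and one node for the two open lines together. Its $V$ edges are the interaction vertices. Grow a spanning tree from the open node. Each new polaron loop is a point on a known tube, and each new majority loop is a tube through a known point. Either adds one parameter, and translation along the open tube removes one. Hence $\mathcal D\le N-1$, and the diagram is at most of order
\begin{equation}
\eta^{\,n_c},\qquad n_c=V-N,
\label{count}
\end{equation}
where $n_c$ is the number of independent cycles of the graph.

Two observations shorten the list. First, an edge whose removal disconnects the graph carries zero momentum. It only shifts a chemical potential and drops out at fixed densities. Second, a cycle through more than two nodes requires a point to lie on a tube that it would generically miss. This lowers $\mathcal D$ by at least one.

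For $n_c=1$ the graph is a single cycle, which is a chain of bubbles between the open lines. For $n_c=2$, a diagram of order $\eta^2$ must be a tree of multiple edges, with either one triple edge or two double edges. The complete list is therefore:

\begin{enumerate}
\item[(1)] chains of bubbles;
\item[(2)] one polaron loop with three vertices on the open lines;
\item[(3)] two polaron bubbles with all four vertices on the open lines;
\item[(4)] one exchanged polaron bubble with a majority bubble attached to it at both ends.
\end{enumerate}

The omitted vertices add one power of $\eta$ per gradient, and at least two powers if they have extra fields. The first-order terms (a) could thus matter only in the single bubble. There $\xi_k=\xi_{k'}=0$, and $(\mathbf k+\mathbf k')\cdot(\mathbf p+\mathbf p')$ averages to zero by reflection about the axis $\mathbf k'-\mathbf k$. The only other term of order $\eta^2$ is the three-body vertex (c) with its polaron line closed. It acts at all angles and is included in $t(\theta)$.

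Below we take $\mathbf k+\mathbf k'$ along $x$, so that $\mathbf q=\mathbf k'-\mathbf k$ is along $y$.

\emph{(1) Chains.} For $Q\ll K$ and $|\nu|\ll vQ$, a majority bubble gives the interaction $-f^2\rho+W$ between polarons, with
\begin{equation}
W(Q,\nu)=w\frac{|\nu|}{Q},\qquad w=\frac{f^2\rho}{v}=\frac{2\pi\gamma^2}{K}.
\label{W}
\end{equation}
The constant $-f^2\rho$ is a contact interaction between identical fermions, so its direct and exchange contributions cancel. Since $W$ vanishes at $\nu=0$, only the single polaron bubble remains in the static chain. In particular, there is no Stoner factor $1/(1-A)$.

The single bubble gives $\Gamma_C=-f^2\chi_0(q,0)$, where $\chi_0(q,\nu)$ is the Lindhard function of the polarons and $\chi_0(q,0)=(M/2\pi)[1-\mathrm{Re}\sqrt{1-4\kappa^2/q^2}]$. Its projection is
\begin{equation}
A\int\frac{d\theta}{2\pi}\Big[1-\mathrm{Re}\sqrt{1-\frac{\eta^2}{\sin^2(\theta/2)}}\Big]\cos\ell\theta
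=A(\eta-\ell\eta^2)+o(\eta^2).
\label{bubble}
\end{equation}
To see this, note that the bracket has mean $\eta$ and tail $\eta^2/[2\sin^2(\theta/2)]$. The mean of $(1-\cos\ell\theta)/[2\sin^2(\theta/2)]$ is $\ell$.

At frequency transfer $\nu$, the leading coupling is $\bar\lambda\,\phi(|\nu|/E_\downarrow)$, where
\begin{equation}
\bar\lambda=A\eta,\qquad \phi(y)=\int_{-\infty}^\infty dx\,\varphi(x,y),\qquad
\varphi(x,y)=\frac{\chi_0(\kappa|x|,E_\downarrow y)}{M},\qquad \phi(0)=1 .
\label{phi}
\end{equation}

\emph{(2) The three-vertex loop.} One open line absorbs $(\mathbf Q,\nu)$ and $(\mathbf q-\mathbf Q,-\nu)$. The sum over the two orientations of the polaron loop is symmetric in these two legs. It therefore multiplies $G(\mathbf k+\mathbf Q,\nu)+G(\mathbf k+\mathbf q-\mathbf Q,-\nu)$, where $G=1/(i\nu-\xi)$. The loop varies on the scale $Q_x\sim\kappa$, and on that scale
\begin{equation}
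G(\mathbf k+\mathbf Q,\nu)\to-\frac1v\Big[\mathrm P\frac1{Q_x}+i\pi\sgn\nu\;\delta(Q_x)\Big].
\end{equation}
This is odd under $(Q_x,\nu)\to(-Q_x,-\nu)$. The two terms cancel, so class (2) gives nothing at order $\eta^2$.

\emph{(3) Two bubbles.} This class contains the ladder, the self-energy, the vertex correction, and the crossed ladder. The ladder is reducible and is summed in Sec.~IV.

In the self-energy, the integral over $\xi$ gives $-i\pi\sgn(\omega+\nu)$. The majority propagator becomes
\begin{equation}
G^{-1}=i\omega z(\omega)-\xi,\qquad
z(\omega)=1+\frac{\bar\lambda}{|\omega|}\int_0^{|\omega|}d\nu\,\phi(\nu/E_\downarrow).
\label{z}
\end{equation}
The self-energy varies with $\xi$ only on the scale $v\kappa$, so the correction to $\xi$ is of higher order.

The static vertex correction contains $G(\mathbf k+\mathbf Q,\nu)G(\mathbf k'+\mathbf Q,\nu)$. Both poles in $Q_x$ lie on the same side of the real axis, so the region $vQ_x\sim E_\downarrow$ gives zero. The region $Q_x\sim\kappa$ is of relative order $\eta^2$ and can be dropped.

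The crossed ladder survives. It plays the role of the correction of Gor'kov and Melik-Barkhudarov \cite{GMB}. Let the bubbles carry $\mathbf Q_1$ and $\mathbf Q_2$, with $\mathbf Q_1+\mathbf Q_2=\mathbf q$. The intermediate energies $\xi_j=\xi_{\mathbf k+\mathbf Q_j}$ obey $\xi_1+\xi_2=-2\delta$, where $\delta=\mathbf Q_1\cdot\mathbf Q_2/2m\simeq Q_{1y}Q_{2y}/2m$. Then
\begin{equation}
\mathrm{Re}\int\frac{d\xi_1}{(i\nu-\xi_1)(i\nu-\xi_2)}=-\frac{\pi|\nu|}{\nu^2+\delta^2},
\end{equation}
and the imaginary part is odd in $\nu$. The corresponding factor in the ladder is $+\pi/|\nu|$. The crossed ladder therefore adds $-\bar\lambda^2X(r)$ to $\lambda_\ell$, where
\begin{equation}
X(r)=\int_0^\infty dy\int_{-\infty}^\infty dx_1\,dx_2\;
\frac{y\,\varphi(x_1,y)\,\varphi(x_2,y)}{y^2+r^2x_1^2x_2^2}.
\label{X}
\end{equation}
This function is finite, positive, and decreasing. Appendix~A reduces it to a double integral of elementary functions and gives
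\begin{equation}
X(1)=2\ln2-\frac32+\frac{16\mathsf G-7\zeta(3)}{2\pi^2}\approx0.2025 .
\label{X1}
\end{equation}

\emph{(4) Friction on the polarons.} This class is the correction $\delta\chi(q)$ to the static polaron response at first order in $W$. We use units $2M=1$ until Eq.~\eqref{dchi}.

Put the polarons in a potential $2u\cos qy$, with eigenstates $|i\rangle$ and occupations $n_i$. The term of order $u^2$ in the energy per area is $-\chi u^2$. Integrating over the frequency in $W$ gives the energy shift
\begin{equation}
\delta\mathcal E=\frac w\pi\int\frac{d^2Q}{(2\pi)^2Q}\sum_{ij}n_i(1-n_j)\,
|\langle j|e^{i\mathbf Q\cdot\mathbf x}|i\rangle|^2F(E_j-E_i),\qquad F(\omega)=-\omega\ln|\omega| .
\end{equation}
The frequency cutoff adds a multiple of $\omega$ to $F$. By the $f$-sum rule, its contribution is independent of $u$. The term $n_in_j$ also drops out, because $F$ is odd.

For a state $i$ of momentum $\mathbf p$, put $\omega=Q^2+2\mathbf Q\cdot\mathbf p$, $d=q^2+2qp_y$, and $D=d+2qQ_y$. The sideband $\mathbf p+\mathbf Q+\mathbf q$ has weight $u^2(1/d-1/D)^2$, and the same weight is removed from the state $\mathbf p+\mathbf Q$. Level shifts add $u^2(1/d-1/D)$ to $\omega$. The two signs of $q$ contribute equally after the sum over $\mathbf p$. For each sign, the coefficient of $u^2$ in the sum over $j$ is
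\begin{multline}
\Big(\frac1d-\frac1D\Big)^2[F(\omega+D)-F(\omega)]+\Big(\frac1d-\frac1D\Big)F'(\omega)\\
=\frac{F(\omega+D)-F(\omega)}{d^2}+\frac{F'(\omega)}{d}
+\int_0^1dx\Big[(1-x)F''(\omega+xD)-\frac2dF'(\omega+xD)\Big].
\end{multline}

Write $\mathbf Q=Q\mathbf e$, with $Q$ real, $\mathbf e=(\cos\alpha,\sin\alpha)$, and $|\alpha|<\pi/2$. Then $d^2Q/|Q|=dQ\,d\alpha$. After a shift of $Q$, we have $\omega+xD=Q^2+a(x)$, where
\begin{equation}
a(x)=xd-(p_e+xq\sin\alpha)^2,\qquad p_e=\mathbf p\cdot\mathbf e .
\end{equation}
Let $a_+^\nu$ equal $a^\nu$ for $a>0$ and zero otherwise. The finite parts of the $Q$ integrals of $F''$, $F'$, and $F$ are $-\pi a_+^{-1/2}$, $-2\pi a_+^{1/2}$, and $-\frac{4\pi}3a_+^{3/2}$. They are unambiguous, because only even powers of $Q$ survive at large $|Q|$.

Since $a(0)\le0$, the terms with argument $\omega$ vanish. For the same reason the energy shift vanishes at $u=0$, so the change of the occupations with $u$ does not contribute. Restoring $M$, we obtain
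\begin{align}
\delta\chi(q)&=-\frac{Mw}{\pi^2}\int_{p<\kappa}\frac{d^2p}{(2\pi)^2}\int_{-\pi/2}^{\pi/2}d\alpha\;B,\label{dchi}\\
B&=-\frac43\,\frac{a(1)_+^{3/2}}{d^2}+\int_0^1dx\Big[\frac4d\,a(x)_+^{1/2}-(1-x)\,a(x)_+^{-1/2}\Big].\label{B}
\end{align}
As a check, let $q\to0$ and integrate over $\alpha$. The three terms of $B$ then contribute in the ratio $-\frac12:1:-\frac12$. Thus $\delta\chi(0)=0$, as the compressibility sum rule requires when the uniform energy is unchanged.

Appendix~B shows that $B\to b(\alpha)/|q|$ for $|q|\gg p$. It also shows that, for $q_c\gg p$,
\begin{equation}
\Big\langle\int_{-q_c}^{q_c}dq\,B\Big\rangle=2b(\alpha)\Big[\ln\frac{q_c}p-1\Big],\qquad
\int_{-\pi/2}^{\pi/2}b(\alpha)\,d\alpha=\pi^2\sigma,
\label{Bint}
\end{equation}
where the average is over the direction of $\mathbf p$. The mean of $\ln(\kappa/p)$ over the Fermi disk is $\frac12$. For $\eta\ll\theta_c\ll1$, it follows that
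\begin{equation}
\int_{-\theta_c}^{\theta_c}\frac{d\theta}{2\pi}\,\rho f^2\delta\chi(K\theta)
=-\sigma A\gamma^2\eta^2\Big[\ln\frac{\theta_c}{\eta}-\frac12\Big].
\label{soft}
\end{equation}

\emph{Matching.} For $\eta\ll|\theta|\ll1$, the small-angle and fixed-angle expansions both apply. Classes (1) and (4) have tails linear in $n_\downarrow$, and these fix the singular part of the single-impurity amplitude:
\begin{equation}
t(\theta)=\frac{A}{2\sin^2(\theta/2)}-\frac{\pi\sigma A\gamma^2}{2|\sin(\theta/2)|}+t_{\rm reg}(\theta).
\label{t}
\end{equation}
The power counting, with $q$ in place of $\kappa$, shows that $t_{\rm reg}$ is at most logarithmically singular. Its harmonics
\begin{equation}
h_\ell=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,t_{\rm reg}(\theta)\cos\ell\theta
\end{equation}
are therefore finite. They do not depend on $\eta$.

The first term of Eq.~\eqref{t} is already included in Eq.~\eqref{bubble}. For the second we use
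\begin{equation}
\int_{\theta_c}^\pi\frac{\cos\ell\theta\,d\theta}{2\sin(\theta/2)}=\ln\frac4{\theta_c}-S_\ell+o(1),\qquad
S_\ell=\sum_{j=1}^\ell\frac2{2j-1}.
\end{equation}
The dependence on $\theta_c$ cancels against Eq.~\eqref{soft}. Collecting all terms gives
\begin{equation}
\lambda_\ell=A\eta-\eta^2\Big\{\ell A-h_\ell+A^2X(r)+\sigma A\gamma^2\Big[\ln\frac4\eta-\frac12-S_\ell\Big]\Big\}+o(\eta^2).
\label{lambda}
\end{equation}

\section{Analytical solution of the RG flow equation}

As in Ref.~\cite{JYL}, we define the pairing temperature $T_\ell$ by the divergence of the Cooper vertex in channel $\ell$, and set $T_c=\max_\ell T_\ell$. The kernel varies with $\xi$ on the scale $v\kappa\gg E_\downarrow$. We can therefore integrate over $\xi$, and the instability condition becomes
\begin{equation}
\Delta(\omega)=\pi T\sum_{\omega'}\frac{\lambda_\ell(\omega,\omega')}{|\omega'|\,z(\omega')}\,\Delta(\omega').
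\end{equation}
Here $\lambda_\ell(0,0)=\lambda_\ell$, and to leading order $\lambda_\ell(\omega,\omega')=\bar\lambda\phi(|\omega-\omega'|/E_\downarrow)$. Thermal corrections to the kernel are negligible because $T_\ell/E_\downarrow$ is exponentially small.

We use the separation method of Ref.~\cite{Khodel} and write
\begin{equation}
\lambda_\ell(\omega,\omega')=\frac{\lambda_\ell(\omega,0)\lambda_\ell(0,\omega')}{\lambda_\ell}+R(\omega,\omega').
\end{equation}
The remainder $R$ is of order $\eta$ and vanishes when either frequency is zero. It produces no Cooper logarithm, so it changes $\ln T_\ell$ only by $O(\eta)$. The separable part gives
\begin{equation}
\frac1{\lambda_\ell}=\pi T\sum_\omega\frac{\phi^2(|\omega|/E_\downarrow)}{|\omega|\,z(\omega)}+o(1)
=\frac1{1+\bar\lambda}\ln\frac{2e^{\gamma_E}\omega_c}{\pi T}+o(1),
\label{cond}
\end{equation}
where $\gamma_E$ is Euler's constant. The scale $\omega_c$ is evaluated in Appendix~A:
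\begin{equation}
\ln\frac{\omega_c}{E_\downarrow}=\lim_{y_0\to0}\Big[\ln y_0+\int_{y_0}^\infty\frac{dy}y\,\phi^2(y)\Big]
=4\ln2-4+\frac{16\mathsf G-7\zeta(3)}{\pi^2}.
\label{omegac}
\end{equation}

In RG language, the quasiparticle coupling at $T\ll\Omega\ll E_\downarrow$ obeys $d\lambda/d\ln\Omega=-\lambda^2$. Equation~\eqref{cond} fixes its integration constant:
\begin{equation}
\frac1{\lambda(\Omega)}=\frac{1+\bar\lambda}{\lambda_\ell}-\ln\frac{\omega_c}{\Omega}.
\end{equation}
The flow thus starts at $\omega_c\approx0.55E_\downarrow$, far below $E_F$. A cutoff at the minority Fermi energy was also adopted in the three-dimensional estimate of Ref.~\cite{PS}.

Inserting Eq.~\eqref{lambda} into Eq.~\eqref{cond} gives the main result. Under (A1) and (A2), for fixed coupling, mass ratio, and odd $\ell$, and as $\eta\to0$,
\begin{equation}
\boxed{\;
T_\ell=C\,E_\downarrow\Big(\frac{\eta\,e^{S_\ell+1/2}}4\Big)^{\sigma/r}
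\exp\Big[-\frac1{A\eta}-\frac\ell A+\frac{h_\ell}{A^2}-X(r)\Big]\,[1+o(1)],\;}
\label{main}
\end{equation}
with
\begin{equation}
C=\frac{32}\pi\exp\Big[\gamma_E-5+\frac{16\mathsf G-7\zeta(3)}{\pi^2}\Big]\approx0.230 .
\end{equation}

\emph{The leading channel.} All channels with fixed odd $\ell$ share the same dependence on $\eta$, and their temperatures have finite ratios:
\begin{equation}
\lim_{\eta\to0}\ln\frac{T_1}{T_\ell}=\frac{\ell-1}A+\frac{h_1-h_\ell}{A^2}-\frac\sigma r(S_\ell-S_1).
\label{ratio}
\end{equation}
The right-hand side grows linearly in $\ell$, because $h_\ell$ is bounded and $S_\ell\sim\ln\ell$. For $\ell\gtrsim1/\eta$, even the leading coupling $\bar\lambda\int dx\,\varphi(x,0)\cos(\ell\eta x)$ is smaller than $\bar\lambda$. The maximum is therefore at a finite $\ell$, and Eq.~\eqref{short} holds whichever channel wins.

For odd $\ell\ge3$ we have $S_\ell-S_1\le\frac8{15}(\ell-1)$. Also, $|h_1-h_\ell|$ is at most twice the mean of $|t_{\rm reg}|$. By Eq.~\eqref{ratio}, the $p$ wave is the leading instability whenever
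\begin{equation}
\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,|t_{\rm reg}(\theta)|<A\Big(1-\frac8{15}\sigma\gamma^2\Big).
\label{crit}
\end{equation}

The minority does not pair first. Its static coupling arises from the terms (b) and from second order in $W$, so it is of order $\eta^2$ up to logarithms.

\emph{Check against perturbation theory.} Take equal masses and a contact interaction, as in Ref.~\cite{JYL}. With an ultraviolet cutoff $\Lambda_0$, define $1/(\rho U)=-\ln(\Lambda_0a_{\rm 2D})$ and $g=-1/\ln(Ka_{\rm 2D})$. The second-order polaron energy is
\begin{equation}
E_P=Un_\uparrow-U^2\int_{q<K}\frac{d^2q}{(2\pi)^2}\int_{k>K}\frac{d^2k}{(2\pi)^2}\frac m{\mathbf k\cdot(\mathbf k-\mathbf q)}
=E_F\big[g+(\tfrac12-\ln2)g^2+\cdots\big].
\end{equation}
Since $E_F\,\partial g/\partial E_F=g^2/2$, this gives $\gamma=g+(1-\ln2)g^2+\cdots$. Also $r=1+O(g^2)$.

We now compute $t(\theta)$ directly through third order. Consider first the time orderings in which the impurity finishes scattering from one majority atom before it meets the other. They give $(\rho\tilde f)^2/[2\sin^2(\theta/2)]$, where
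\begin{equation}
\tilde f=U-U^2\int_{l>K}\frac{d^2l}{(2\pi)^2}\frac m{\mathbf l\cdot(\mathbf l-\mathbf k)}
+U^2\int_{l<K}\frac{d^2l}{(2\pi)^2}\frac m{\mathbf k'\cdot(\mathbf k'-\mathbf l)} .
\end{equation}
The two integrals equal $\rho\ln(2\Lambda_0/K)$ and $\rho$. Hence $\rho\tilde f=g+(1-\ln2)g^2$, in agreement with Eq.~\eqref{ward}.

In the remaining orderings, the collision with one atom falls between two collisions with the other. They are proportional to
\begin{equation}
\int d^2l\;\frac{\sgn\xi_l}{\big[|\xi_l|+(\mathbf l-\mathbf k)^2/2m\big]\big[|\xi_l|+(\mathbf l-\mathbf k')^2/2m\big]}.
\end{equation}
The inversion $\mathbf l\to K^2\mathbf l/l^2$ maps the particle part onto minus the hole part, so this integral vanishes. There is thus no $1/|\theta|$ term at third order, as found for class (2).

For this model we conclude that
\begin{equation}
A=g^2+2(1-\ln2)g^3+O(g^4),\qquad t_{\rm reg}=O(g^4).
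\end{equation}
Criterion \eqref{crit} therefore holds for sufficiently small $|g|$. At order $g^2$, Eq.~\eqref{lambda} reduces to Eq.~\eqref{old}.

\section{Discussion and summary}

Equation~\eqref{main} changes the weak-coupling result in two ways. First, $(\rho U)^2$ in the exponent is replaced by $A$, which sums the leading small-$\eta$ term of every order in $U$. Any fixed-order approximation to $A$ leaves an error in $\ln T_c$ that grows as $1/\eta$. Second, the prefactor is of order $E_F\eta^{2+\sigma/r}$. A static vertex with a cutoff of order $E_F$ therefore overestimates $T_c$ by a factor that diverges at strong imbalance, even if the exponent is correct.

The inputs $E_P$ and $M$ can be obtained without studying pairing. They have been calculated by quantum Monte Carlo methods for repulsive 2D gases \cite{Pilati}, and are accessible to spectroscopy \cite{Kosch}. They determine the ratio of the pairing temperatures at two small values of $\eta$ with no adjustable parameter.

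There is also a test in the normal state. By Eq.~\eqref{z}, the majority quasiparticle mass is
\begin{equation}
\frac{m^*}m=1+A\sqrt{\frac{n_\downarrow}{n_\uparrow}}+\cdots .
\end{equation}
Hence $\ln(E_F/T_c)\simeq m/(m^*-m)$ at leading order, for any coupling. This mass can be measured at $T_c\ll T\ll E_\downarrow$.

The result has three limitations. It is asymptotic in $\eta$, so it does not determine the maximum of $T_c$ at moderate imbalance. We have not evaluated $h_\ell$ beyond showing that it is $O(g^4)$ in the equal-mass contact model. This number affects the $\eta$-independent factor and the choice of channel, but not Eq.~\eqref{short}. Finally, the upper branch of a Feshbach resonance is metastable, so the result applies there only if decay is slow on the scale $1/T_c$. That restriction is absent for a purely repulsive potential and for a stable attractive polaron.

In summary, strong imbalance provides a small parameter for induced pairing in 2D even when the interaction is strong. Four classes of diagrams and one single-impurity amplitude determine $T_c$ with its prefactor. The asymptotic dependence of $T_c$ on the minority density is fixed by the energy and mass of one polaron.

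\appendix

\section{Retardation and the crossed ladder}

With $d=x(x+2p_y)$, the scaled Lindhard function is $\varphi=\pi^{-2}\int_{p<1}d^2p\;d/(d^2+y^2)$. Define its Mellin transform by
\begin{equation}
\Phi(\alpha,\beta)=\int_{-\infty}^\infty dx\int_0^\infty\frac{dy}y\,|x|^{\alpha-\beta}y^\beta\varphi(x,y).
\end{equation}
Take first $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $\mathrm B$ denote the beta function. The integrals over $y$, $x$, and $\mathbf p$ are, in turn,
\begin{align}
\int_0^\infty\frac{y^{\beta-1}d}{d^2+y^2}\,dy&=\frac{\pi\sgn(d)\,|d|^{\beta-1}}{2\sin(\pi\beta/2)},\\
\int dx\,|x|^{\alpha-\beta}\sgn(d)\,|d|^{\beta-1}&=|2p_y|^{\alpha+\beta-1}\,\mathrm B(\alpha,\beta)\,
\frac{2\sin(\pi\alpha/2)\sin(\pi\beta/2)}{\cos[\pi(\alpha+\beta)/2]},\\
\int_{p<1}d^2p\,|p_y|^{\alpha+\beta-1}&=2\,\mathrm B\Big(\frac{\alpha+\beta}2,\frac32\Big).
\end{align}
The duplication and reflection formulas then give
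\begin{equation}
\Phi(\alpha,\beta)=\frac1\pi\sin\frac{\pi\alpha}2\;\Gamma(\alpha)\Gamma(\beta)\,
\frac{\Gamma[(1-\alpha-\beta)/2]}{\Gamma[(3+\alpha+\beta)/2]}.
\end{equation}
The defining integral converges for $\mathrm{Re}\,\alpha>-1$, so the formula extends to that range. The reflection formula also gives
\begin{equation}
\Phi\big(it-\tfrac b2,it+\tfrac b2\big)\,\Phi\big(-it-\tfrac b2,-it+\tfrac b2\big)
=\frac{2}{(1+4t^2)(t^2+b^2/4)[\cosh\pi t+\cos(\pi b/2)]}\equiv H(t,b).
\end{equation}

The Mellin transform of $\phi$ is $\Phi(s,s)=1/s+4\ln2-2+O(s)$. Apply Parseval's formula to $\int_0^\infty y^{\epsilon-1}\phi^2dy$, subtract $1/\epsilon$, and let $\epsilon\to0$. The result is
\begin{equation}
\ln\frac{\omega_c}{E_\downarrow}=4\ln2-2+I_1,\qquad
I_1=\int_{-\infty}^\infty\frac{dt}{2\pi}\Big[H(t,0)-\frac1{t^2}\Big].
\end{equation}
The bracket equals $-t^{-2}\tanh^2(\pi t/2)-4(1+4t^2)^{-1}\cosh^{-2}(\pi t/2)$. Summing residues gives
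\begin{equation}
\int_0^\infty\frac{\tanh^2x}{x^2}\,dx=\frac{14\zeta(3)}{\pi^2},\qquad
\int_{-\infty}^\infty\frac{dt}{(1+4t^2)\cosh^2(\pi t/2)}=\pi-\frac{8\mathsf G}\pi .
\end{equation}
Hence $I_1=-2+[16\mathsf G-7\zeta(3)]/\pi^2$, which proves Eq.~\eqref{omegac}.

For the crossed ladder, insert the Mellin representation of $1/(1+u^2)$, with $u=r|x_1x_2|/y$, into Eq.~\eqref{X}. Parseval's formula in $y$ gives
\begin{equation}
X(r)=\int_{-\infty}^\infty\frac{dt}{2\pi}\int_{1-i\infty}^{1+i\infty}\frac{db}{2\pi i}\,
\frac{\pi r^{-b}}{2\sin(\pi b/2)}\,H(t,b).
\end{equation}
At $r=1$ the integrand is odd in $b$. The $b$ integral is then half the sum of the residues at $b=0$ and $b=\pm2it$, so
\begin{equation}
X(1)=\frac12\int\frac{dt}{2\pi}\Big[H(t,0)-\frac{2\pi}{t(1+4t^2)\sinh2\pi t}\Big]=\frac12\,(I_1+4\ln2-1).
\end{equation}
In the last step we subtracted $1/t^2$ from each term and used
\begin{equation}
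\int_0^\infty\Big(\frac1{\sinh x}-\frac1x\Big)\frac{dx}x=-\ln2,\qquad
\int_0^\infty\frac{u\,du}{(1+u^2)\sinh\pi u}=\ln2-\frac12 .
\end{equation}
This proves Eq.~\eqref{X1}.

\section{The friction integral}

We prove Eq.~\eqref{Bint}. By symmetry it suffices to take $0<\alpha<\pi/2$. Put
\begin{equation}
c=\sin\alpha,\quad s=\cos\alpha,\quad Y=\frac{\alpha-sc}{c^3},\quad
\sin\vartheta=c\sqrt x,\quad \tau=\sqrt x\cos\vartheta .
\end{equation}
Then $a=\tau^2q^2+2\beta q-p_e^2$, with $\beta=x(p_y-cp_e)$.

\emph{Integration over $q$.} All integrals run over $a>0$ and $|q|<q_c$, with $q_c\to\infty$. If $a=-z^2$ at $q=q_0$, then
\begin{equation}
\int\frac{dq}{\sqrt a}=\frac{2L}\tau,\qquad
\int\frac{dq}{(q-q_0)\sqrt a}=\frac{2\Theta}z,\qquad
\int\frac{dq}{(q-q_0)^2\sqrt a}=\frac{2\tau}{z^2}+\frac{a'\Theta}{z^3}.
\end{equation}
Here $a'=\partial_qa$ at $q_0$, $\Theta=\arctan[a'/(2\tau z)]$, and $L=\ln[2\tau^2q_c/(\beta^2+\tau^2p_e^2)^{1/2}]$.

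The terms without $L$ depend only on the ratio $p_x/p_y$, so we set $p_y=1$ in them. With $z_+=p_e$ and $z_-=p_e-2xc$, we have
\begin{equation}
\frac ad=\tau^2-\frac{z_+^2}{2q}+\frac{z_-^2}{2(q+2)}.
\end{equation}
Define $\Theta_\pm=\arctan[x(1\mp cz_\pm)/(\tau z_\pm)]$. This decomposition and its square give
\begin{align}
\int dq\,\frac{\sqrt a}d&=2\tau L-\sum_\pm z_\pm\Theta_\pm,\label{q1}\\
\int dq\,\frac{a(1)^{3/2}}{d^2}&=2s^3L+s(y^2+c^2)+\sum_\pm P_\pm z_\pm\Theta_\pm .\label{q2}
\end{align}
In the second line $x=1$, $z_\pm=y\pm c$, and $P_\pm=\frac12(1-2c^2\pm cy-y^2)-2s^2$.

\emph{Average over the direction of $\mathbf p$.} The logarithm averages to
\begin{equation}
\langle L\rangle=\ln\frac{q_c}p+\mathcal L,\qquad
\mathcal L=\ln\frac{4\tau^2}{xs+\tau}=\ln\frac{4\sin\vartheta\cos^2\vartheta}{\sin(\alpha+\vartheta)}.
\end{equation}
In the other terms, $p_e=c+sp_x$ has a Cauchy distribution with center $c$ and width $s$. A function bounded and analytic in the upper half plane therefore averages to its value at $p_e=c+is$.

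Now $\Theta_\pm=\mathrm{Im}\,\mathcal M_\pm$, where $\mathcal M_\pm=\ln(e^{\mp i\vartheta}+i\sqrt x/z_\pm)$ is analytic in that half plane. At $p_e=c+is$,
\begin{equation}
\mathcal M_+=\ln\mathcal N,\qquad \mathcal M_-=\ln\mathcal N+2i\vartheta+\ln\frac{z_+}{z_-},\qquad
\mathcal N=\frac{\sin(\alpha+\vartheta)}{\sin\alpha}.
\end{equation}

For Eq.~\eqref{q2}, use the bounded function $\sum_\pm P_\pm z_\pm\mathcal M_\pm+is(y^2+c^2)+y/2$. At $x=1$ and $y=is$, we have $\mathcal M_\pm=\mathcal L=\ln2s$ and $\sum_\pm P_\pm z_\pm=-2is^3$. Hence
\begin{equation}
\Big\langle\int dq\,\frac{a(1)^{3/2}}{d^2}\Big\rangle=2s^3\ln\frac{q_c}p+J_1,\qquad J_1=\frac32s-2s^3 .
\end{equation}

For Eq.~\eqref{q1}, the function $\sum_\pm z_\pm\mathcal M_\pm$ is already bounded. Its imaginary part at $p_e=c+is$ is
\begin{equation}
2s\ln\mathcal N+2c(1-2x)\vartheta+\mathrm{Im}\Big(z_-\ln\frac{z_+}{z_-}\Big).
\end{equation}

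\emph{Integration over $x$.} These three terms integrate to $2\alpha s^2/c-s$, $\frac14(3-4c^2)Y-\frac s2$, and $\frac s2-\alpha(1-2c^2)/(2c)$. Their sum is
\begin{equation}
J_2=\frac\alpha c\Big(\frac32-c^2\Big)-s+\frac{3-4c^2}4\,Y .
\end{equation}
In the $x$ integral of Eq.~\eqref{B}, $L$ appears with the weight
\begin{equation}
\Big[8\tau-\frac{2(1-x)}\tau\Big]dx=\frac2{c^3}\,(2s^2-\cos2\vartheta-\cos4\vartheta)\,d\vartheta,\qquad 0<\vartheta<\alpha .
\end{equation}
The total weight is $4s^2Y$. The identity $\ln(2\sin2\vartheta)=\ln(2\sin\vartheta)+\ln(2\cos\vartheta)$ gives $\int_0^\alpha\mathcal L\,d\vartheta=0$. An integration by parts, with $\mathcal L'=\cot\vartheta-2\tan\vartheta-\cot(\alpha+\vartheta)$, gives
\begin{equation}
\int_0^\alpha(\cos2\vartheta+\cos4\vartheta)\,\mathcal L\,d\vartheta=\tfrac12(1-2c^2)c^3Y-2\alpha c^2s^2 .
\end{equation}
The weighted integral of $\mathcal L$ is therefore $J_3=4\alpha s^2/c-(1-2c^2)Y$.

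\emph{Result.} The coefficient of $\ln(q_c/p)$ is $2b(\alpha)$, with
\begin{equation}
b(\alpha)=2s^2Y-\tfrac43s^3 .
\end{equation}
This also identifies the tail $B\to b(\alpha)/|q|$. Using $\alpha/c=s+c^2Y$, the constant term is
\begin{equation}
-\tfrac43J_1-4J_2+J_3=\tfrac83s^3-4s^2Y=-2b(\alpha).
\end{equation}
Finally, integration by parts gives
\begin{equation}
\int_0^{\pi/2}s^2Y\,d\alpha=\int_0^{\pi/2}\Big[\cos\alpha+\sin^2\alpha\,\ln\tan\frac\alpha2\Big]d\alpha=\frac32-\mathsf G .
\end{equation}
Hence $\int_{-\pi/2}^{\pi/2}b\,d\alpha=2(19/9-2\mathsf G)=\pi^2\sigma$, which completes the proof of Eq.~\eqref{Bint}.

\begin{thebibliography}{99}
\bibitem{KL} W. Kohn and J. M. Luttinger, Phys. Rev. Lett. \textbf{15}, 524 (1965).
\bibitem{Chubukov} A. V. Chubukov, Phys. Rev. B \textbf{48}, 1097 (1993).
\bibitem{Efremov2D} D. V. Efremov \emph{et al.}, arXiv:cond-mat/9911167.
\bibitem{KC} M. Yu. Kagan and A. V. Chubukov, JETP Lett. \textbf{50}, 517 (1989).
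\bibitem{RK} S. Raghu and S. A. Kivelson, Phys. Rev. B \textbf{83}, 094518 (2011).
\bibitem{CK} A. V. Chubukov and S. A. Kivelson, arXiv:1709.04349.
\bibitem{Dalal} A. Dalal, J. Ruhman, and V. Kozii, arXiv:2601.12022.
\bibitem{BFS} A. Bulgac, M. M. Forbes, and A. Schwenk, Phys. Rev. Lett. \textbf{97}, 020402 (2006).
\bibitem{PS} K. R. Patton and D. E. Sheehy, arXiv:1011.4536; arXiv:1203.6348.
\bibitem{Efremov3D} D. V. Efremov, M. S. Mar'enko, M. A. Baranov, and M. Yu. Kagan, JETP \textbf{90}, 861 (2000).
\bibitem{JYL} S.-J. Jiang, X.-L. Yu, and W. M. Liu, arXiv:1111.0517.
\bibitem{BBP} J. Bardeen, G. Baym, and D. Pines, Phys. Rev. \textbf{156}, 207 (1967).
\bibitem{MC} C. Mora and F. Chevy, Phys. Rev. Lett. \textbf{104}, 230402 (2010).
\bibitem{YP} Z. Yu and C. J. Pethick, arXiv:1204.5282.
\bibitem{Shankar} R. Shankar, Rev. Mod. Phys. \textbf{66}, 129 (1994).
\bibitem{BS} M. Beneke and V. A. Smirnov, Nucl. Phys. B \textbf{522}, 321 (1998).
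\bibitem{Rosch} A. Rosch and T. Kopp, Phys. Rev. Lett. \textbf{75}, 1988 (1995).
\bibitem{PL} M. M. Parish and J. Levinsen, arXiv:1301.3763.
\bibitem{Pilati} S. Pilati, G. Orso, and G. Bertaina, arXiv:2103.13251.
\bibitem{CN} S. Coleman and R. E. Norton, Nuovo Cimento \textbf{38}, 438 (1965).
\bibitem{GMB} L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP \textbf{13}, 1018 (1961).
\bibitem{Khodel} V. A. Khodel, V. V. Khodel, and J. W. Clark, Nucl. Phys. A \textbf{598}, 390 (1996).
\bibitem{Kosch} M. Koschorreck \emph{et al.}, Nature \textbf{485}, 619 (2012).
\end{thebibliography}

\end{document}
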